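# One Inequality for All Worlds: Multiscale Dual Descent for Online Allocation Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an online allocation problem, a decision maker serves $T$ requests from fixed budgets of $m$ resources and is compared with the best allocation in hindsight. Guarantees for this problem are usually proved one input model at a time. We ask which property of the realized requests makes low regret possible, and which guarantees can be attained at all.

We give a first-order algorithm that satisfies one deterministic inequality. On every sequence of requests, it earns as much as any spending plan, up to $\tilde O(\sqrt T+V)$, where $V$ is a multiscale quadratic variation of the plan. This is optimal up to logarithmic factors, and dual sub-gradient descent misses it by a polynomial factor. The inequality yields guarantees for arbitrary stochastic processes, and vanishing regret on almost every time window of an adversarial sequence. For soft budgets, we then characterize all attainable guarantees against spending plans: they are exactly the valid inequalities for bounded martingales. As an application, when rewards equal consumption and budgets are $\rho T$, a fraction $1-(1-\rho)^{1/\rho}$ of the optimum is attainable. This is best possible when $1/\rho$ is an integer.

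## 1 Introduction

An advertiser pacing a budget and an airline selling seats must both accept or refuse each request before seeing the next. Neither knows how the requests are generated. Real traffic combines noise, seasonality, long-lasting correlations and manipulation.

Balseiro, Lu and Mirrokni (2023), henceforth BLM, showed that dual mirror descent performs well in many such worlds. They treat i.i.d., corrupted, ergodic, periodic and adversarial inputs in five separate theorems. Their results leave open what the easy worlds have in common, what happens outside the list, and how far the list could be extended.

This paper answers these questions without starting from an input model. The difficulty of a sequence of requests is measured by how unevenly a good allocation must spend its budget, at all time scales together.

### 1.1 Main Contributions

A *spending plan* $c=(c_1,\dots,c_T)$ assigns an amount of each resource to each period. Its *roughness* is
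$$V(c)=\Big(\sum_{I\text{ dyadic}}\Big\|\sum_{t\in I}(c_t-\rho)\Big\|_\infty^2\Big)^{1/2},\tag{1}$$
where $\rho$ is the budget per period.

- **One inequality for every sequence.** Our algorithm competes with all plans at once, including plans chosen in hindsight, and loses $\tilde O(\sqrt T+V(c))$ against plan $c$ (Theorem 1). It requires no tuning and no convexity, and its price update takes $O(m)$ amortized time.

- **Optimality.** Regret of order $V$ is unavoidable, and against general plans so is a further factor $\sqrt{\log T}$ (Theorem 2). For every step-size in $(0,1]$, dual sub-gradient descent has regret $\Omega(T^{2/3})$ on an input where our algorithm has regret $\tilde O(\sqrt T)$ (Proposition 3).

- **Consequences for input models.** We retain the guarantees of BLM for independent and adversarial inputs. We also bound the regret for every stochastic process using second moments alone (Theorem 4). On every sequence of length $n$, a window of random scale and position has expected regret per period $O(\log\log n/\log n)$ (Theorem 5).

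- **All attainable guarantees.** With soft budgets, a loss $\Psi(c)$ against each plan $c$ is attainable if and only if a corresponding inequality holds for all price martingales (Theorem 6). The equivalence loses no constant.

- **Rewards related to consumption.** BLM ask whether such structure permits better competitive ratios. When rewards equal consumption, we obtain the fraction $1-(1-\rho)^{1/\rho}$ (Theorem 7). At $\rho=1/2$ this is $3/4$, compared with $1/2$ in BLM and the classical $1-1/e$.

The algorithm behind the first three items is explicit. The last two are existence results and do not provide efficient algorithms.

### 1.2 Related Work

**Stochastic inputs.** Agrawal and Devanur (2015) and BLM obtain $O(\sqrt T)$ regret by running online learning on the dual. Smaller regret is possible under distributional assumptions (Besbes et al. 2022, Li and Zhang 2026, Zhang 2026), and we do not improve those rates. Other work handles non-stationarity using samples (Ghuge et al. 2025) or a simulator (Cetin et al. 2025). We use neither.

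**Adversarial inputs.** The closest work restricts the benchmark instead of the input. Neely (2010) and Liakopoulos et al. (2019) use benchmarks that balance the constraints on short blocks. Braverman et al. (2025) measure a plan by its earth mover's distance from even spending. These measures do not capture the stochastic rates. On a typical i.i.d. path, for example, blocks of length $k$ give the bound $T/\sqrt k+\sqrt{kT}\ge T^{3/4}$.

For AdWords, Mehta et al. (2007) obtain the fraction $1-1/e$. Feng and Niazadeh (2021) obtain $1-(1-1/K)^K$ when requests arrive in $K$ batches. We obtain the same expression without batching, and our hard instance is modeled on theirs.

**Other related work.** Equivalences between deterministic guarantees and martingale inequalities go back to Cover (1965). They were developed in online learning by Foster et al. (2015) and Rakhlin and Sridharan (2017), and in finance by Beiglböck and Nutz (2014). Theorem 6 is a counterpart for allocation, and it uses the martingale bid prices of Akan and Ata (2009).

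Balseiro et al. (2022) analyze dual updates with memory. Our accounts at several time scales resemble the memory cascade of Benna and Fusi (2016). Our step-size rule is in the spirit of parameter-free learning (Orabona and Pál 2016), and the bisection in our main proof follows the idea of Young (1936).

## 2 Problem Formulation and Algorithm

There are $T\ge2$ periods and a budget vector $T\rho$, with $\rho\in(0,1]^m$. In period $t$, the decision maker observes a request $\gamma_t=(f_t,b_t,\mathcal X_t)$ and chooses $x_t\in\mathcal X_t$. This earns $f_t(x_t)\in[0,1]$ and consumes $b_t(x_t)\in[0,1]^m$. A void action $0\in\mathcal X_t$ consumes nothing. Total consumption may not exceed $T\rho$.

We write $R$ for the reward of the algorithm and $\mathrm{OPT}$ for the best feasible reward in hindsight. The regret is $\mathrm{OPT}-R$. We assume that the hindsight problem and the maximization defining $f_t^*$ below have solutions, which can be chosen measurably when the input is random.

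Throughout,
$$\underline\rho=\min_j\rho_j,\qquad L=\lceil\log_2T\rceil,\qquad \ell=\ln(m+1).$$
A *dyadic interval* is a set of periods $(i2^k,(i+1)2^k]$ contained in $\{1,\dots,T\}$, with integers $i,k\ge0$. Asymptotic notation treats $\rho$ as fixed, and $\tilde O$ hides logarithms of $T$ and $m$.

### 2.1 The Dual Problem

For prices $\mu\in\mathbb R^m_+$ and an allowance $c\in\mathbb R_+^m$, define
$$f_t^*(\mu)=\max_{x\in\mathcal X_t}\{f_t(x)-\mu^\top b_t(x)\},\qquad F_t(c)=\inf_{\mu\ge0}\{f_t^*(\mu)+\mu^\top c\}.$$
The function $F_t$ is concave and nondecreasing, takes values in $[0,1]$, and satisfies $F_t(b_t(x))\ge f_t(x)$.

The *value* of a plan $c\in(\mathbb R_+^m)^T$ is $F(c)=\sum_tF_t(c_t)$. We call a plan *optimal* if $F(c)\ge\mathrm{OPT}$. The consumption of any hindsight optimum is an optimal plan, and it remains so if unused budget is added to it.

### 2.2 Algorithm

For $y\in\mathbb R^m$, let
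$$\Phi(y)=\ln\frac{1+\sum_je^{y_j}}{m+1},\qquad p(y)=\nabla\Phi(y)=\Big(\frac{e^{y_j}}{1+\sum_ie^{y_i}}\Big)_{j=1}^m .$$

Dual descent records overspending in one account and derives prices from its balance. Our algorithm adds one reserve account for each time scale. Every $2^k$ periods, reserve $k$ is pooled with the main account.

> **Algorithm 1: Multiscale Dual Descent**
>
> Initialize $u=v^0=\dots=v^{L-1}=0\in\mathbb R^m$, $\eta=\sqrt{\ell/T}$ and $q=0$. For $t=1,\dots,T$:
>
> 1. Set $p_t=p(\eta u)$ and $\mu_t=p_t/\underline\rho$. Choose $\tilde x_t\in\arg\max_{x\in\mathcal X_t}\{f_t(x)-\mu_t^\top b_t(x)\}$. Play $\tilde x_t$ if the remaining budget allows it, and play $0$ otherwise.
> 2. Let $g_t=b_t(\tilde x_t)-\rho$ and $\Lambda_t=\{0\le k<L:2^k\text{ divides }t\}$. Update
> $$u\leftarrow\frac{u+g_t+\frac1L\sum_{k\in\Lambda_t}v^k}{1+|\Lambda_t|/L}.$$
> 3. Add $d_t=\frac1L\sum_{k\in\Lambda_t}\|p(\eta u)-p(\eta v^k)\|_1^2$ to $q$. Then set $v^k\leftarrow u$ for all $k\in\Lambda_t$.
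> 4. If $q\ge8\ell$, set $\eta\leftarrow\eta/2$ and $q\leftarrow0$.

The average size of $\Lambda_t$ is at most two, so the update takes $O(m)$ amortized time. The algorithm uses the same single-period problem and the same feedback as that of BLM.

A hindsight plan can beat a pricing algorithm by spending more when the algorithm's prices are high. Pooling compensates for this. Whenever the price has moved over a dyadic interval, pooling lowers a potential in proportion to the square of the move.

### 2.3 Properties of the Price Map

The function $\Phi$ is convex, $\Phi(0)=0$, and $\|p(y)\|_1\le1$. We also use
$$\Phi(y)\ge\max\{0,y_1,\dots,y_m\}-\ell,\tag{2}$$
$$\tfrac12\|p(y')-p(y)\|_1^2\le\Phi(y')-\Phi(y)-p(y)^\top(y'-y)\le\tfrac12\|y'-y\|_\infty^2.\tag{3}$$
The middle term of (3) is a relative entropy between two distributions on $m+1$ points, so the left inequality follows from Pinsker's inequality. The right inequality holds because $h^\top\nabla^2\Phi(y)h$ is the variance of a random variable bounded by $\|h\|_\infty$.

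## 3 Arbitrary Input

We first make no assumption about the requests. Since Algorithm 1 is deterministic, they may even react to its decisions.

**Theorem 1.** *For every sequence of requests and every plan $c$, with $V=V(c)$, Algorithm 1 satisfies*
$$F(c)-R\le\frac{\sqrt\ell}{\underline\rho}\Big(6\sqrt T+9V\sqrt{L\log_2\big(2+6V\sqrt{L/T}\big)}\Big).\tag{4}$$
*In particular,*
$$F(c)-R\le\frac{\sqrt\ell}{\underline\rho}\big(6\sqrt T+18LV\big).\tag{5}$$

*Proof.* Let $\tau$ be the first $t\ge0$ at which $\sum_{s\le t}(b_s(\tilde x_s))_j>T\rho_j-1$ for some resource $j$, and let $\tau=T$ if there is no such time. Every proposed action up to time $\tau$ is played.

Let $N$ be the number of halvings of $\eta$ in periods $1,\dots,\tau$. Put $S_t=\sum_{s\le t}g_s$ and $a=\sqrt{\ell T}\ge1$. The initial step-size $\eta_1$ satisfies $\eta_1T=\ell/\eta_1=a$.

**Step 1 (The potential).** The update preserves the identity $u+\frac1L\sum_kv^k=S_t$. Consider
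$$P=\frac1\eta\Big(\Phi(\eta u)+\frac1L\sum_{k<L}\Phi(\eta v^k)\Big),$$
which starts at zero. We split period $t$ into three operations.

- Adding $g_t$ to $u$ raises $P$ by at most $p_t^\top g_t+\eta/2$. This follows from (3) and $\|g_t\|_\infty\le1$.
- Replacing the pooled accounts by their weighted mean lowers $P$ by at least $d_t/(2\eta)$. To see this, apply the left inequality of (3) to each account, expanding around the mean. The linear terms cancel.
- Halving $\eta$ cannot raise $P$, because $\Phi$ is convex and $\Phi(0)=0$.

Between successive resets of $q$, the $d_t$ sum to at least $8\ell$. Pooling therefore lowers $P$ by at least $\sum_{i<N}8\ell\,2^i/(2\eta_1)=4a(2^N-1)$ in total. At the end of period $\tau$,
$$P\le\sum_{t\le\tau}p_t^\top g_t+\frac a2-4a(2^N-1).$$

By (2), we also have $P\ge\max\{0,\max_j(S_\tau)_j\}-2a2^N$. The definition of $\tau$ shows that this maximum is at least $\underline\rho(T-\tau)-1$. Hence
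$$\sum_{t\le\tau}p_t^\top g_t\ge\underline\rho(T-\tau)-1-\tfrac92a+a2^{N+1}.$$
Since $f_t(\tilde x_t)=f_t^*(\mu_t)+\mu_t^\top\rho+\mu_t^\top g_t$ and rewards are nonnegative,
$$R\ge\sum_{t\le\tau}\big(f_t^*(\mu_t)+\mu_t^\top\rho\big)+(T-\tau)-\frac{6a-a2^{N+1}}{\underline\rho}.\tag{6}$$

**Step 2 (Price movements).** For a dyadic interval $I=(s,r]$ with $r<\tau$ and length $2^k$, let $\Delta(I)=p_{r+1}-p_{s+1}$. Note that $k<L$.

Just before its reset in period $r$, reserve $k$ holds the value that $u$ had at the end of period $s$. If no halving occurs in $I$, then $\|\Delta(I)\|_1^2$ is therefore the term with index $k$ in $Ld_r$. Each halving lies in at most $L$ of these intervals, and $\|\Delta(I)\|_1^2\le4$ always.

Since $d_t\le4$, we have $\sum_{t\le\tau}d_t\le(8\ell+4)N+8\ell$. Using $\ell\ge\ln2$,
$$\sum_I\|\Delta(I)\|_1^2\le L\Big(\sum_{t\le\tau}d_t+4N\Big)\le20L\ell(N+1).\tag{7}$$

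Write $z_t=c_t-\rho$ and $z(I)=\sum_{t\in I}z_t$. For a dyadic interval $J=(s,r]$, put $E(J)=\sum_{t\in J}(p_t-p_{s+1})^\top z_t$. This is zero when $|J|=1$. If $J$ has left half $J^-$ and right half $J^+$, then
$$E(J)=E(J^-)+E(J^+)+\Delta(J^-)^\top z(J^+).$$

Split $(0,\tau]$ into at most $L$ dyadic intervals and expand each one by this recursion. The leading terms $p_{s+1}^\top z(J)$ sum to at most $\sqrt L\,V$. In the remaining terms, each interval occurs at most once. Cauchy–Schwarz and (7) give
$$\sum_{t\le\tau}p_t^\top z_t\le\sqrt L\,V+V\sqrt{20L\ell(N+1)}\le A\sqrt{N+1},\qquad A:=6V\sqrt{L\ell}.\tag{8}$$

**Step 3 (Combining the bounds).** By definition, $f_t^*(\mu_t)+\mu_t^\top\rho\ge F_t(c_t)-\mu_t^\top z_t$. Also $F_t\le1$. With $n=N+1$, inequalities (6) and (8) yield
$$\underline\rho\,(F(c)-R)\le6a+A\sqrt n-a2^n.$$
If $A\sqrt n>a2^n$, then $2^{n/2}\le2^n/\sqrt n<A/a$. In all cases, therefore,
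$$A\sqrt n-a2^n\le A\sqrt{2\log_2(2+A/a)}.$$
This proves (4). If $V\le T$, the logarithm in (4) is at most $4L$, which gives (5). If $V>T$, then (5) holds because $F(c)\le T$. ∎

Applied to an optimal plan, Theorem 1 bounds the regret. It also allows us to give up some value in exchange for a smoother plan. The algorithm obtains the best such trade-off without knowing the plan.

The next result shows that the bound is optimal up to logarithms. All omitted proofs are in the appendix.

**Theorem 2.** *Let $T=2^L$, let all $\rho_j=1/2$, and fix any randomized online algorithm.*

*(a) Let $m=2$ and $v=\sqrt{nT/2}$, where $n\le T/2$ is a power of two. Some input has an optimal plan with $V\le v$ and expected regret at least $v/8$.*

*(b) Let $m=1$. For some input and some plan with $V\le\frac12\sqrt{LT}$, we have $F(c)-\mathbb ER\ge L\sqrt T/550$.*

In the setting of part (b), the bound (4) is tight up to a factor $O(\sqrt{\log\log T})$.

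One might hope to obtain Theorem 1 from ordinary dual descent with a well-chosen step-size. Consider the sub-gradient version in BLM, with $\mu_1=0$ and $\mu_{t+1}=(\mu_t+\eta g_t)^+$.

**Proposition 3.** *Let $m=2$, $\rho=(\frac12,\frac12)$ and $T\ge4096$. For every $\eta\in(0,1]$, some input has an optimal plan with $V\le\sqrt{LT}$, yet dual sub-gradient descent has regret at least $T^{2/3}/1500$.*

## 4 Stochastic and Non-stationary Input

Let the requests have any joint distribution, with marginals $\mathcal P_t$ and average marginal $\bar{\mathcal P}=\frac1T\sum_t\mathcal P_t$. Define the fluctuation at scale $n$ by
$$\sigma(n)^2=\sup_{I,\varphi}\ \mathbb E\Big\|\sum_{t\in I}\big(\varphi(\gamma_t)-\mathbb E_{\bar{\mathcal P}}\varphi\big)\Big\|_\infty^2 .$$
Here $I$ ranges over intervals of length $n$, and $\varphi$ over measurable maps from requests to $[0,1]^m$. The supremum is outside the expectation, so the complexity of the request space plays no role.

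**Theorem 4.** *Algorithm 1 satisfies the following.*

*(a) If the requests are independent, then*
$$\mathbb E[\mathrm{OPT}-R]\le\frac{4\sqrt{\ell T}}{\underline\rho}+\sum_t\|\mathcal P_t-\bar{\mathcal P}\|_{\rm TV}.$$

*(b) Let the joint distribution be arbitrary, and let an adversary replace at most $r$ requests after seeing the entire sample path. Then*
$$\mathbb E[\mathrm{OPT}-R]\le\frac{\sqrt{\ell T}}{\underline\rho}\bigg(6+18L\Big(\sum_{k:\,2^k\le T}\frac{\sigma(2^k)^2}{2^k}\Big)^{1/2}\bigg)+2r .$$

Part (a) shows that the optimal $\sqrt T$ rate for i.i.d. input is retained with no factor of $\log T$.

Part (b) reduces the analysis of an input model to a variance calculation. Suppose the marginals are identical and $|\mathrm{Cov}(\psi(\gamma_s),\psi(\gamma_t))|\le\omega_{|t-s|}$ for all $[0,1]$-valued $\psi$. Then $\sigma(n)^2\le2mn\sum_{i<n}\omega_i$.

- Summable covariances give regret $\tilde O(\sqrt{mT})$. In particular, pairwise independence suffices.
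- Long-range dependence, with $\omega_i=O((1+i)^{2H-2})$ and $\frac12<H<1$, gives regret $\tilde O(\sqrt m\,T^H)$.

Hoeffding's inequality similarly gives $\tilde O(\sqrt T)$ for random order, and $\tilde O(\sqrt{kT})$ for i.i.d. cycles of length $k$.

## 5 Adversarial Input

As in BLM, let $\alpha^*\ge1$ satisfy $b_t(x)\le\alpha^*\rho$ for all requests and actions. They show that $\alpha^*$ is the optimal competitive ratio, so adversarial regret can be linear.

An adversary can achieve linear regret at only a few time scales. To state this, fix any sequence of $2^J$ requests. Draw $j$ uniformly from $\{1,\dots,J\}$, and then draw a dyadic interval $I$ of length $2^j$ uniformly. Run Algorithm 1 from scratch on $I$, with budget $|I|\rho$. This model is borrowed from selective prediction (Drucker 2013, Qiao and Valiant 2019).

**Theorem 5.** *(a) On every input, Algorithm 1 earns $R\ge\mathrm{OPT}/\alpha^*-6\sqrt{\ell T}/\underline\rho$.*

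*(b) For every sequence of $2^J$ requests, the random window $I$ satisfies*
$$\mathbb E\,\frac{\mathrm{OPT}(I)-R(I)}{|I|}\le\frac{2s+1}{J},\qquad s=\Big\lceil2\log_2\frac{24J^2\sqrt\ell}{\underline\rho}\Big\rceil .$$

The benchmark in part (b) is the unrestricted hindsight optimum of the window. The bound tends to zero uniformly over all sequences.

## 6 Characterization of Attainable Guarantees

Theorem 1 promises a loss of at most $\Psi(c)$ against each plan $c$, for one particular function $\Psi$. We now determine all functions for which such a promise can be kept.

For an exact answer, we use divisible actions and soft budgets. A request is a nonempty compact convex set $\Omega_t\subset\mathbb R\times[0,1]^m$ of pairs $(r,b)$ of reward and consumption. Fix a compact convex set of prices $\mathcal D\subset\mathbb R_+^m$ containing $0$. An algorithm that chooses $(r_t,b_t)\in\Omega_t$ receives
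$$\sum_tr_t-\max_{\mu\in\mathcal D}\mu^\top\Big(\sum_tb_t-T\rho\Big).\tag{9}$$

Call $\Psi:([0,1]^m)^T\to\mathbb R\cup\{\infty\}$ *attainable* if some deterministic online algorithm receives at least $\sum_tr_t'-\Psi(c)$ for every input and every selection $(r_t',c_t)\in\Omega_t$. Randomization would not help, since (9) is concave.

**Theorem 6.** *The function $\Psi$ is attainable if and only if*
$$\mathbb E\sum_{t=1}^T\mu_t^\top(c_t-\rho)\le\mathbb E\,\Psi(c)\tag{10}$$
*for every $\mathcal D$-valued martingale $(\mu_t)$ and every random plan $c\in([0,1]^m)^T$ on a common finite probability space. The plan need not be adapted.*

*Proof.* **Necessity.** Present the requests $\Omega_t=\{(\mu_t^\top x,x):x\in[0,1]^m\}$. An online algorithm receives at most $\sum_t\mu_t^\top b_t-\mu_T^\top\sum_t(b_t-\rho)$. Its choices are adapted, so this quantity has expectation $\mathbb E\sum_t\mu_t^\top\rho$. The plan $c$ earns $\sum_t\mu_t^\top c_t$. Taking expectations in the guarantee gives (10).

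**Sufficiency.** An algorithm assigns a point of $\Omega_t$ to each history $(\Omega_1,\dots,\Omega_t)$. The set of algorithms is thus convex, and it is compact in the product topology.

Each triple consisting of an input, a selection with $\Psi(c)<\infty$, and a price $\mu\in\mathcal D$ imposes the constraint
$$\sum_t\big(r_t-\mu^\top(b_t-\rho)\big)-\sum_tr_t'+\Psi(c)\ge0.\tag{11}$$
The left side is continuous and affine in the algorithm. By compactness, it suffices to satisfy any finite family of these constraints.

Suppose some finite family cannot be satisfied. The attainable vectors of left sides form a compact convex set disjoint from the nonnegative orthant. Separation gives a probability distribution on the family under which the left side of (11) has negative expectation for every algorithm.

Under this distribution, $\mu_t=\mathbb E[\mu\mid\Omega_1,\dots,\Omega_t]$ is a $\mathcal D$-valued martingale. Consider an algorithm that maximizes $r-\mu_t^\top b$ over $\Omega_t$ at every history of positive probability. Its choices are adapted, so
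$$\mathbb E\sum_t\big(r_t-\mu^\top(b_t-\rho)\big)=\mathbb E\sum_t\big(r_t-\mu_t^\top(b_t-\rho)\big)\ge\mathbb E\sum_t\big(r_t'-\mu_t^\top(c_t-\rho)\big).$$
By (10), the left side of (11) then has nonnegative expectation, a contradiction. ∎

The theorem has three immediate consequences.

1. The minimax regret against a nonempty class of plans $\mathcal C$ is exactly
$$\sup_{(\mu_t)}\ \mathbb E\sup_{c\in\mathcal C}\sum_t\mu_t^\top(c_t-\rho).$$

2. One algorithm can attain the guarantees $\Psi_1,\dots,\Psi_n$ simultaneously if and only if $\min_i\Psi_i$ satisfies (10). This is a complete test for best-of-many-worlds statements of this form.

3. For one resource, the characterization also holds with a hard budget. Take $\mathcal D=[0,\bar\mu]$ and restrict to requests that contain $(0,0)$ and satisfy $r\le\bar\mu b$. Scaling actions down to the remaining budget loses no more than the penalty in (9), and the requests used for necessity belong to this class.

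## 7 Application to AdWords

Suppose each request offers a compact set of payment vectors in $[0,1]^m$, including $0$. A request may charge several advertisers, as on a page with several slots. Advertiser $j$ has an integer budget $B_j=\rho_jT$ and pays the smaller of $B_j$ and its total charges. The reward is the total payment. Assume $\underline\rho<1$ and put $\theta=(1-\underline\rho)^{1/\underline\rho}$.

**Theorem 7.** *Some randomized online algorithm earns at least $(1-\theta)\mathrm{OPT}-m\sqrt T/2$ in expectation on every input.*

*Conversely, let all $\rho_j=1/K$ for an integer $K\ge2$, and let $m=K^{K-1}$. Every algorithm earns at most $(1-\theta)\mathrm{OPT}$ in expectation on some input with $\mathrm{OPT}=mT/K$.*

The fraction $1-\theta$ exceeds both $\underline\rho$ and $1-1/e$. Theorem 6 reduces its proof to an inequality for a single scalar martingale.

This algorithm is not claimed to have vanishing stochastic regret. Mirrokni et al. (2012) show that budget-independent competitive ratios conflict with near-optimality in random order.

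## 8 Conclusion and Future Directions

The roughness of a good spending plan controls regret on every sequence of requests, and a small modification of dual descent attains this bound. For soft budgets, the full set of attainable guarantees against plans is described by martingale inequalities.

Three questions remain open. We have not determined the exact logarithmic factors in Theorem 1. We have no exact version of Theorem 6 for several hard budgets with general rewards. Finally, it would be useful to know which inequalities (10) lead to efficient algorithms.

## A Proofs in Section 3

Two of the constructions share a setup. Let $\rho=(\frac12,\frac12)$ and $\mu^*=(\frac14,\frac14)$. The void action earns nothing. An *option* $d\in\mathbb R^2$, with $\|d\|_2\le\frac12$, consumes $\rho+d$ and earns $\frac12+\mu^{*\top}(\rho+d)$, minus a nonnegative fee if one is specified.

A feasible allocation with $M$ void actions and leftover budget $\lambda\ge0$ earns
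$$\frac{3T}4-\frac M2-\frac{\|\lambda\|_1}4-\text{fees paid}.\tag{12}$$
Thus $\mathrm{OPT}=3T/4$ whenever one can choose fee-free options, one per period, that sum to zero.

### A.1 Proof of Theorem 2(a)

We use orthogonal moves, as in Abernethy et al. (2008). There are $T/(2n)$ phases. Phase $i$ begins with $n$ flexible requests, each offering the two options $\pm e_i/2$ for a unit vector $e_i$. It ends with $n$ rigid requests, each offering the single option $s_ie_i/2$, where $s_i\in\{\pm1\}$.

Choosing $-s_ie_i/2$ in the flexible requests is optimal. The resulting plan has zero deviation on every dyadic interval of length at least $2n$. Hence
$$V^2\le\sum_{2^k\le n}\frac T{2^k}\Big(\frac{2^k}2\Big)^2\le\frac{nT}2=v^2.$$

Let $D_i$ be the sum, through phase $i$, of the flexible options taken by the algorithm and of all rigid options, whether taken or not. Write $D$ for its final value. Then $D+\lambda$ is a sum of $M$ vectors in $[0,1]^2$, so $\|D\|_2\le\|\lambda\|_1+2M$. By (12), the regret is at least $\|D\|_2/4$.

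We construct the input one phase at a time. Choose $e_i$ orthogonal to $\mathbb ED_{i-1}$. The flexible options taken in phase $i$ have expected sum $\beta e_i$, for some $\beta$ that does not depend on $s_i$. Choose $s_i$ with $s_i\beta\ge0$. Then
$$\|\mathbb ED_i\|_2^2\ge\|\mathbb ED_{i-1}\|_2^2+n^2/4.$$
The resulting input is deterministic and satisfies $\mathbb E\|D\|_2\ge\|\mathbb ED\|_2\ge v/2$. ∎

### A.2 Proof of Theorem 2(b)

Let $W_t$ be a simple random walk started at zero. Let $M=\lceil4\sqrt T\rceil\le5\sqrt T$, and let $\zeta$ be the first time that $|W_t|=M$. Then $\mu_t=\frac12+W_{t\wedge\zeta}/(2M)$ is a martingale in $[0,1]$.

Request $t$ has $f_t(x)=\mu_tx$ and $b_t(x)=x$ on $[0,1]$. Every online algorithm satisfies
$$\mathbb ER=\mathbb E\Big[\mu_T\sum_tx_t\Big]\le T/4.$$

For a dyadic interval $I$ with $|I|\ge2$, let $h_I$ equal $-1$ on its left half, $+1$ on its right half, and $0$ elsewhere. The sum $X_I=\sum_th_I(t)W_t$ is a weighted sum of independent signs, with variance $s^2=|I|(|I|^2+2)/12$.

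Since $\mathbb EX_I^4\le3s^4$, Hölder's inequality gives $\mathbb E|X_I|\ge s/\sqrt3$. Kolmogorov's inequality gives $\Pr(\zeta\le T)\le1/16$, so $\mathbb E[|X_I|\mathbf 1\{\zeta\le T\}]\le s/4$. Therefore
$$\mathbb E\Big|\sum_th_I(t)\mu_t\Big|\ge\Big(\frac1{\sqrt3}-\frac14\Big)\frac s{2M}\ge\frac{|I|^{3/2}}{110\sqrt T}.$$

Let $\epsilon_I$ be the sign of $\sum_th_I(t)\mu_t$, and define
$$c_t=\frac12+\frac15\sum_I\epsilon_I|I|^{-1/2}h_I(t).$$
On a dyadic interval $J$, only intervals strictly containing $J$ contribute to the total deviation. Since $\sum_{i\ge1}2^{-i/2}<5/2$, this deviation is at most $\sqrt{|J|}/2$ in absolute value. It is zero when $|J|=T$. Thus $c_t\in[0,1]$ and $V^2\le LT/4$.

Finally, the intervals with $|I|\ge2$ have total length $LT$, so
$$\mathbb EF(c)\ge\mathbb E\sum_t\mu_tc_t\ge\frac T4+\frac{L\sqrt T}{550}.$$
Some realization of the walk gives the claim. ∎

### A.3 Proof of Proposition 3

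Write $e_t=\mu_t-\mu^*$. We use two kinds of requests.

- A *push* $d$ offers only the option $d$.
- A *lure* $d$ is used only when $e_t^\top d<0$. It offers the option $0$ with no fee and the option $d$ with fee $|e_t^\top d|/2$.

We will maintain $\mu_t\ge0$ and $\|e_t\|_2\le\sqrt2/4$. Every fee-free option then has positive surplus, because $\frac{\sqrt2}4(\frac1{\sqrt2}+\frac12)<\frac12$. In a lure, option $d$ has strictly greater surplus than option $0$. The algorithm therefore proposes $d$ in both kinds of request, and $e_{t+1}=e_t+\eta d$.

At each lure, the algorithm either pays the fee or plays the void action, which costs more. If the pushes sum to zero, (12) shows that the regret is at least the sum of all the fees.

Let $n=\lceil1/\eta\rceil$, so that $1\le\eta n\le2$, and let $w=(1,1)/\sqrt2$. Begin with $n$ equal lures that move $e$ from $-\frac{\sqrt2}4w$ to $-\frac18w$. Each has $0.11\le\|d\|_2\le0.23$ and a fee of at least $1/150$.

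If $n\ge T^{2/3}$, use the first $\min(n,T)$ of these lures and fill any remaining periods with zero pushes. Then $V=0$ and the claim holds.

Otherwise, let $k=\lceil\sqrt n\rceil\le n$. Starting from $e=\pm w/8$, perform the following half-cycle.

1. Make $k$ pushes $\pm w/16$, directed outward. This keeps $\|e\|_2\le1/4$, and hence $\mu\ge0$.
2. Undo them with $k$ lures $\mp w/16$. Each has a fee of at least $1/256$.
3. Move $e$ to $\mp w/8$ along $n$ equal chords of a semicircle centered at zero. Each chord has $e^\top d<0$ and $\|d\|_2\le\pi/(8\eta n)<1/2$, so it can be implemented by a lure.

A full cycle takes at most $6n$ periods, and its pushes cancel. Run $r=\lfloor(T-n)/(6n)\rfloor$ cycles and fill the remaining periods with zero pushes. Since $n\le T/16$, we have $r\ge T/(11n)$. The regret is at least
$$\frac{2rk}{256}\ge\frac T{1408\sqrt n}\ge\frac{T^{2/3}}{1500}.$$

The optimal plan deviates from $\rho$ only at pushes. Its deviation on any interval has norm at most $k/16$. On disjoint intervals, these norms sum to at most $2rk/16$. Using $k^2\le4n$, we get $V^2\le(L+1)\,2rk^2/256\le LT$. ∎

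## B Proof of Theorem 4

**(a)** Let $o=\mathbb E\,\mathrm{OPT}/T\le1$. Weak duality gives $o\le\mathbb E_{\bar{\mathcal P}}f^*(\mu)+\mu^\top\rho$ for every $\mu\ge0$.

Both $\mu_t$ and the event $\{t\le\tau\}$ are determined by the requests before period $t$. Since $0\le f^*\le1$, independence gives
$$\mathbb E\big[f_t^*(\mu_t)+\mu_t^\top\rho\mid\gamma_1,\dots,\gamma_{t-1}\big]\ge o-\|\mathcal P_t-\bar{\mathcal P}\|_{\rm TV}.$$
Take expectations in (6), using $N\ge0$ and $T-\tau\ge(T-\tau)o$.

**(b)** Let $(x_t^*)$ be a hindsight optimum for the uncorrupted requests, and let $U$ be an independent uniform period. Define
$$\varphi(\gamma)=\mathbb E[b_U(x_U^*)\mid\gamma_U=\gamma],\qquad c_t=\varphi(\gamma_t)+\rho-\mathbb E_{\bar{\mathcal P}}\varphi .$$
Feasibility gives $\mathbb E_{\bar{\mathcal P}}\varphi\le\rho$, so $c_t\ge\varphi(\gamma_t)$. The function $F_U$ is determined by $\gamma_U$. Monotonicity and the conditional Jensen inequality give
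$$\mathbb EF(c)\ge T\,\mathbb EF_U(\varphi(\gamma_U))\ge T\,\mathbb EF_U(b_U(x_U^*))\ge\mathbb E\,\mathrm{OPT}.$$
Moreover, $(\mathbb EV(c))^2\le\mathbb EV(c)^2\le\sum_k(T/2^k)\,\sigma(2^k)^2$.

Keep the same plan after the corruption. Replacing $r$ requests lowers $F(c)$ by at most $r$ and raises $\mathrm{OPT}$ by at most $r$. Apply (5) and take expectations. ∎

## C Proof of Theorem 5

**(a)** The plan $c_t=\rho$ has $V=0$. For every action $x$, monotonicity, concavity and $F_t(0)\ge0$ give
$$F_t(\rho)\ge F_t(b_t(x)/\alpha^*)\ge f_t(x)/\alpha^*.$$
Apply (5).

**(b)** Let $o_j\in[0,1]$ be the average of $\mathrm{OPT}(I)/|I|$ over dyadic intervals of length $2^j$.

Fix $j>s$ and a window of length $2^j$. Split it into blocks of length $2^{j-s}$, and take a hindsight optimum $(x_t^*)$ of each block with its proportional budget. Let $\bar b\le\rho$ be the average consumption in the block containing $t$, and put $c_t=b_t(x_t^*)+\rho-\bar b$.

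The value of this plan is at least the sum of the block optima. Its deviations satisfy $\|c_t-\rho\|_\infty\le1$ and sum to zero on each block. Hence
$$V^2\le\sum_{k<j-s}2^j2^k\le4^j2^{-s}.$$
By (5), the average regret per period at scale $j$ is at most
$$o_j-o_{j-s}+\frac{\sqrt\ell}{\underline\rho}\big(6\cdot2^{-j/2}+18J\,2^{-s/2}\big)\le o_j-o_{j-s}+\frac1J.$$
The differences telescope to at most $s$. The scales $j\le s$ contribute at most $s$ in total. Dividing by $J$ gives the claim. ∎

## D Proof of Theorem 7

The following lemma extends an inequality of Hill and Kertz (1983), which corresponds to $B=1$. Its proof uses the threat-based selling rule of El-Yaniv et al. (2001).

**Lemma 8.** *Let $(\mu_t)_{t\le T}$ be a martingale in $[0,1]$, and let $1\le B\le T$ be an integer. Suppose $\theta\in(0,1)$ satisfies $\theta^{B/T}\ge1-B/T$. Then any random variables $c_t\in[0,1]$ with $\sum_tc_t\le B$ satisfy*
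$$\mathbb E\sum_t(\mu_t-\theta)c_t\le B\,\mathbb E\mu_T.$$

*Proof.* Keep $B$ registers, each initialized to $\theta$. In period $t$, let $\nu$ be the smallest register value. If $\mu_t>\nu$, overwrite that register with $\mu_t$ and set $x_t=1-\nu/\mu_t$. Otherwise set $x_t=0$.

The total increase of the registers equals $\sum_t\mu_tx_t$. It also equals the sum of the $B$ largest values of $(\mu_t-\theta)^+$. Therefore $\sum_t\mu_tx_t\ge\sum_t(\mu_t-\theta)c_t$.

The factors $1-x_t$ telescope within each register, so $\prod_t(1-x_t)\ge\theta^B$. The inequality of arithmetic and geometric means gives
$$1-\frac1T\sum_tx_t\ge\theta^{B/T}\ge1-\frac BT,$$
and hence $\sum_tx_t\le B$. Since $x_t$ is adapted,
$$\mathbb E\sum_t\mu_tx_t=\mathbb E\Big[\mu_T\sum_tx_t\Big]\le B\,\mathbb E\mu_T.\qquad∎$$

**The guarantee.** Let $\Omega_t$ consist of all pairs $(\|b\|_1,b)$ such that $b\ge0$ is dominated by a convex combination of the offered payment vectors. With $\mathcal D=[0,1]^m$, the payoff (9) is exactly the total capped payment.

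Set $\Psi(c)=\theta\sum_t\|c_t\|_1$ if $\sum_tc_t\le T\rho$, and $\Psi(c)=\infty$ otherwise. The function $(1-x)^{1/x}$ is decreasing on $(0,1]$, so $\theta^{\rho_j}\ge1-\rho_j$ for every $j$. Lemma 8, applied to each coordinate, proves (10).

After its charges are truncated at the budgets, the hindsight optimum is a selection with $\sum_t\|c_t\|_1=\mathrm{OPT}$ and finite $\Psi$. Theorem 6 therefore gives a deterministic fractional algorithm that earns at least $(1-\theta)\mathrm{OPT}$.

In each period, independently draw an offered payment vector whose mean dominates the fractional choice. The total charge of each advertiser has standard deviation at most $\sqrt T/2$. Rounding thus loses at most $m\sqrt T/2$ in expectation.

**The converse.** Let $\beta=1-1/K$ and $B=T/K$. Let $A_1$ be the set of all advertisers, and let $A_{i+1}$ be a uniformly random subset of $A_i$ of size $\beta|A_i|$.

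There are $K$ stages of $B$ periods each. In stage $i<K$, a request offers every $b\in[0,1]^m$ that is supported on $A_i$ and has $\|b\|_1\le|A_i|/K$. In stage $K$, it offers every $b\in[0,1]^m$ supported on $A_K$.

Serving $A_i\setminus A_{i+1}$ in stage $i<K$, and $A_K$ in stage $K$, exhausts every budget. Thus $\mathrm{OPT}=mB$.

An algorithm earns at most $B|A_K|$ plus its charges to advertisers outside $A_K$. Given the history in stage $i$, a member of $A_i$ lies outside $A_K$ with probability $1-\beta^{K-i}$. The expected reward is therefore at most
$$mB\Big(\beta^{K-1}+\sum_{i<K}\frac{\beta^{i-1}}K\big(1-\beta^{K-i}\big)\Big)=mB\,(1-\beta^K)=(1-\theta)\,\mathrm{OPT}.$$
Some realization of the sets gives the claim. ∎
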